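\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\setlist[enumerate,1]{label=\normalfont(\Roman*)}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\OPT}{\mathsf{OPT}}

\title{How Many Prices Does a Robust Seller Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller with partial information about a buyer's valuation randomizes over $n$ prices to maximize her competitive ratio. Wang (2025) reduces this problem to a finite linear program when the prices are given and the constraints on the distribution are piecewise monotone. We let the seller choose the prices and drop the assumption on the constraints. If the information consists of any $K$ generalized moments, then $n$ prices lose at most $(K+1)/(n+1)$ against the ratio $\cR_\infty$ of the unrestricted mechanism. They lose at most $(K+1)/(2n)$ once $n>(K+1)/\cR_\infty$, and this constant is optimal for every $K$. If the ambiguity set is closed upward under stochastic dominance, the loss is at most $1/(2n-2)$ for any number of constraints, and we determine the worst-case menu size to within one price. Approximating the best $n$-price ratio within a constant factor is NP-hard. We nevertheless characterize optimal menus of every size under mean and quantile information, and asymptotically optimal ones under mean-variance information.
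\end{abstract}

\section{Introduction}
A seller who knows the distribution of a buyer's valuation needs only one price (Myerson 1981). A seller who knows only a few statistics gains by randomizing, and her best mechanism typically uses a continuum of prices. Wang (2025) studies the mechanisms in between, which randomize over $n$ prices or, equivalently, offer a menu of $n$ lotteries. For several kinds of information, that paper finds that two or three prices recover much of the gain. The outcome depends on what the seller knows, however.

\begin{example}\label{ex}
One seller knows that the valuation lies in $[1,e^2]$. She can secure $1/3$ of the full-information revenue with a continuum of prices, and $1/(2e-1)\approx0.225$ with two prices (Wang 2025). Another seller knows that the valuation is $1$, $10^3$ or $10^6$. She also secures $1/3$, by randomizing uniformly over these values. But two prices must miss one of the intervals $(10^{-3},1]$, $(1,10^3]$, $(10^3,10^6]$, so they secure at most $0.001$.
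\end{example}

Let $\cR_n$ be the best competitive ratio with $n$ prices and $\cR_\infty$ the best ratio overall. Wang (2025) leaves the behavior of $\cR_n$ for general $n$ open. We ask two questions.
{\itshape
\begin{enumerate}
\item How large can $\cR_\infty-\cR_n$ be, and which feature of the seller's information controls it?
\item When can the best $n$ prices be found, along with their probabilities?
\end{enumerate}}

\subsection{Main Results}
The main theorem of Wang (2025) computes the optimal probabilities for \emph{given} prices. It assumes that the functions defining the ambiguity set are bounded and piecewise nondecreasing, and it gives no bound on the resulting ratio. Our main result, Theorem~\ref{thm:main}, selects the prices and bounds the loss, with no assumption on these functions. For $K$ generalized moments,
\[
\cR_\infty-\cR_n\le\frac{K+1}{2n}\qquad\text{whenever } n>\frac{K+1}{\cR_\infty}.
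\]
The bound does not depend on the range of valuations, which may be unbounded. Theorem~\ref{thm:sharp} shows that the constant is optimal for every $K$. Proposition~\ref{prop:hard} shows that, unless P${}={}$NP, Wang's theorem has no efficient exact extension to free prices.

The dependence on $K$ disappears when the information consists of lower bounds on demand (Theorem~\ref{thm:mono}). For mean and quantile information, we go on to solve the problem with free prices for every $n$. Table~\ref{tab} compares these results with earlier ones.

\begin{table}[ht]
\centering\small
\caption{Finite menus with free prices under the maximin ratio objective}\label{tab}
\begin{tabular}{lll}
\toprule
Ambiguity set & Wang (2025) & This paper\\
\midrule
Any $K$ moments & none & loss bound with optimal constant (Thms.~\ref{thm:main}, \ref{thm:sharp})\\
Any monotone set & none & menu size to within one price (Thm.~\ref{thm:mono})\\
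Mean and upper bound & optimal for $n\le2$ & optimal for all $n$ (Thm.~\ref{thm:convex}, Cor.~\ref{cor:mean})\\
Mean and variance & feasible for $n=2$ & sharp as $\sigma/\mu\to\infty$, all $n\ge2$ (Prop.~\ref{prop:var})\\
Quantile & optimal for $n\le2$ & optimal for all $n$ (Prop.~\ref{prop:quant})\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Literature}
The closest work is Wang (2025), from which we take the model and the picture of payments as a staircase. That paper also solves the support ambiguity set for every $n$. Van Eck et al.\ (2026) find optimal menus of every size given the mean and either the variance or the mean absolute deviation, and they prove $1/n$ convergence with exact coefficients. Their objective is worst-case revenue. Ours is the competitive ratio, and our rate is uniform over ambiguity sets.

For unrestricted mechanisms, Carrasco et al.\ (2018) study worst-case revenue. The ratio is studied by Eren and Maglaras (2010) under support information, and by Giannakopoulos et al.\ (2023) and Wang et al.\ (2024) under moment information. With observed conversion rates, Allouah et al.\ (2023) and Bahamou et al.\ (2024) reduce nature's problem to low-dimensional families; Lemma~\ref{lem:mono} is in that spirit. The cost of small menus in other models is studied by Dughmi et al.\ (2014), Hart and Nisan (2019), and Jin and Li (2026).

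Several of our tools are classical. We use Richter's (1957) reduction of moment problems to finite supports, systematic sampling (Madow 1949), and randomly shifted geometric grids. Widely separated valuation scales are a standard source of lower bounds in pricing; see Cristi et al.\ (2026) and the references there.

\subsection*{Notation}
We write $\cP(V)$ for the probability measures on $V$, $a\vee b=\max\{a,b\}$, and $a_+=a\vee0$. For $x\ge0$ and $m\ge1$, let $H_m(x)=m(e^{x/m}-1)$. Set $H_0(0)=0$ and $H_0(x)=\infty$ for $x>0$.

\section{$n$-Level Robust Pricing with Free Prices}\label{sec:gen}
A mechanism is a probability measure $\pi$ on prices in $(0,\infty)$. A buyer with valuation $v$ pays $t(v)=\int_{(0,v]}u\,d\pi(u)$ in expectation. A seller who knows the distribution $F$ earns $\OPT(F)=\sup_p p\,\P_F(v\ge p)$. The ambiguity set $\cF$ is assumed to contain some $F$ with $0<\OPT(F)<\infty$. We say that $t$ \emph{guarantees} $r$ if
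\[
\E_F\,t(v)\ge r\,p\,\P_F(v\ge p)\qquad\text{for all }F\in\cF,\ p>0 .
\]
The largest such $r$ is the competitive ratio. We denote its supremum over all mechanisms by $\cR_\infty$, over mechanisms with at most $n$ prices by $\cR_n$, and over mechanisms on a given finite price set $\cV$ by $\cR(\cV)$.

It is convenient to let $\pi$ be any finite measure. By Tonelli's theorem its total mass is
\begin{equation}\label{eq:mass}
M(t)=\int_0^\infty\frac{t(v)}{v^2}\,dv .
\end{equation}
Call $t$ a \emph{cover} if it guarantees $1$. By scaling, $1/\cR_n$ is the infimum of $M(t)$ over covers with at most $n$ prices, and likewise for $n=\infty$.

In this section,
\begin{equation}\label{eq:F}
\cF=\{F\in\cP(V):\ \phi\text{ is $F$-integrable and }\E_F\,\phi(v)\in Z\},
\end{equation}
where $V\subseteq[0,\infty)$ and $\phi:V\to\R^K$ are Borel, $Z\subseteq\R^K$ is arbitrary, and $K\ge0$. By \emph{Wang's class} we mean the case $V=[0,\bar v]$, $Z=\R_+^K$, with each $\phi_k$ bounded and made of finitely many continuous nondecreasing pieces. In that class, Theorem~1 of Wang (2025) expresses $\cR(\cV)$ as a finite linear program.

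\begin{theorem}[Loss from a Finite Menu]\label{thm:main}
For every ambiguity set \eqref{eq:F} and every $n\ge1$:
\begin{enumerate}
\item $\cR_n\ge\cR_\infty-\dfrac{K+1}{n+1}$.
\item Every finite price set $\cV$ with $\cR(\cV)\ge(K+1)/n$ has a subset $\cV'$ of at most $n$ prices with $\cR(\cV')\ge\cR(\cV)-(K+1)/(2n)$. Consequently,
\[
\cR_n\ge\cR_\infty-\frac{K+1}{2n}\qquad\text{if }n\cR_\infty>K+1 .
\]
\end{enumerate}
\end{theorem}

Part (II) is constructive. Take an optimal mechanism on $\cV$, for instance from Wang's linear program on a fine grid. Let $v_1<\dots<v_N$ be the prices it uses, put $v_0=0$, and give $v_i$ the \emph{width} $w_i=1-v_{i-1}/v_i$. Optimality forces the total width to be at most $(K+1)/\cR(\cV)$, however far apart the prices are. We then lay the widths end to end and keep the prices hit by $n$ equally spaced marks.

Some condition on $n$ is needed in (II). Let $K=0$ and $V=\{B,B^2,\dots,B^{n+1}\}$. As in Example~\ref{ex}, $\cR_\infty\ge1/(n+1)$ and $\cR_n\le1/B$. Letting $B\to\infty$ shows that (I) is tight for $K=0$. The constant in (II) is tight for all $K$.

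\begin{theorem}[Optimality of the Constant]\label{thm:sharp}
Let $K\ge0$ and $c<(K+1)/2$. There is $\rho>0$ such that, for all large $n$, some set \eqref{eq:F} with $K$ moments has $\cR_\infty\ge\rho$ and $\cR_\infty-\cR_n\ge c/n$. For $K\ge1$ and $c<K/2$, the set can be taken in Wang's class.
\end{theorem}

In these examples nature spreads revenue over $K+1$ distant market segments. The seller must serve all of them, and she pays for a coarse menu in each.

The guarantees in Theorem~\ref{thm:main} are additive. An efficient multiplicative approximation of $\cR_n$ is unlikely to exist.

\begin{proposition}\label{prop:hard}
In Wang's class, with $n$, $K$ and rational step functions $\phi_k$ as input, it is NP-hard to approximate $\cR_n$ within any constant factor.
\end{proposition}

\section{Monotone Ambiguity Sets}\label{sec:mono}
Normalize $\bar v=1$. A set $\cF\subseteq\cP([0,1])$ is \emph{monotone} if it contains every distribution on $[0,1]$ that first-order stochastically dominates one of its members. Lower bounds on the support, the mean, higher moments and conversion rates all give monotone sets, as does any combination of them. For such sets the benchmark simplifies.

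\begin{lemma}\label{lem:mono}
If $\cF$ is monotone, then $t$ is a cover if and only if $\E_F\,t(v\vee p)\ge p$ for all $F\in\cF$ and $p\in[0,1]$.
\end{lemma}

We compare every monotone set with $\cF_L=\{F:\P_F(v=1)\ge e^{-L}\}$, where $L>0$. Its ratios are
\begin{equation}\label{eq:bench}
\cR_\infty(\cF_L)=\frac{1-e^{-L}}{L},\qquad \cR_n(\cF_L)=\frac{1-e^{-L}}{H_n(L)} .
\end{equation}

\begin{theorem}\label{thm:mono}
Let $\cF$ be monotone with $0<\cR_\infty<1$, and choose $L$ so that $\cR_\infty(\cF_L)=\cR_\infty$. Then
\[
\cR_1\ge\cR_1(\cF_L)=e^{-L}\qquad\text{and}\qquad\cR_{n+1}\ge\cR_n(\cF_L)\quad\text{for all }n\ge1 .
\]
Moreover, every monotone set satisfies $\cR_\infty-\cR_{n+1}\le1/(2n)$, and the constant $1/2$ is optimal.
\end{theorem}

Thus, among monotone sets with a given $\cR_\infty$, the number of prices needed for any target ratio exceeds the number needed for $\cF_L$ by at most one.

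\begin{remark}\label{rem}
The extra price cannot be dropped. Some monotone sets have $\cR_2<\cR_2(\cF_L)$.
\end{remark}

\section{Moment Ambiguity Sets}\label{sec:mom}
\subsection{Mean and Other Convex Moments}
Let $\cF=\{F\in\cP([0,1]):\E_F\,\phi_k\ge0,\ k=1,\dots,K\}$, where each $\phi_k$ is convex and nondecreasing. To exclude trivial cases, assume $\phi_k(1)>0$ for all $k$ and $\phi_k(0)<0$ for some $k$. Define
\[
c(v)=1\vee\max_k\Big(1-\frac{\phi_k(v)}{\phi_k(1)}\Big),\qquad g(v)=1-(1-v)\,c(v).
\]
The function $c$ is bounded, nonincreasing, and continuous on $[0,1)$. Hence $g$ is continuous and strictly increasing, with $g(0)<0$ and $g(1)=1$. Let $v_1$ be its zero. This one curve determines the optimal menu of every size.

\begin{theorem}\label{thm:convex}
For every $n\ge1$,
\begin{equation}\label{eq:path}
\frac1{\cR_n}=\min_{v_1\le v_2\le\dots\le v_{n+1}=1}\ \sum_{i=1}^n\frac{g(v_{i+1})-g(v_i)}{v_i},
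\qquad\text{and}\qquad \frac1{\cR_\infty}=\int_{v_1}^1\frac{dg(v)}v .
\end{equation}
For any minimizer, it is optimal to post $v_i$ with probability $\cR_n\,(g(v_{i+1})-g(v_i))/v_i$.
\end{theorem}

Each term in \eqref{eq:path} involves two consecutive prices, so choosing the prices is a shortest-path problem with $n$ steps. The lowest price is the same for all $n$, as Wang (2025) found for $n=1,2$ under the mean set. For that set, whose $n=\infty$ case is due to Wang et al.\ (2024), the search has one dimension.

\begin{corollary}\label{cor:mean}
For $\cF=\{F\in\cP([0,1]):\E_Fv\ge\mu\}$ with $0<\mu<1$,
\[
g(v)=\min\Big\{v,\ 1-\frac{(1-v)^2}{1-\mu}\Big\},\qquad v_1=1-\sqrt{1-\mu}.
\]
Every minimizer of \eqref{eq:path} has distinct prices, none equal to $\mu$, and is determined by $v_2$ through
\[
g(v_{i+1})=g(v_i)+v_i\,g'(v_i)\Big(\frac{v_i}{v_{i-1}}-1\Big),\qquad i=2,\dots,n .
\]
\end{corollary}

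\subsection{Mean-Variance Ambiguity Set}
Let $\cF$ consist of the distributions on $[0,\infty)$ with mean $\mu$ and variance at most $\sigma^2$. This set lies outside Wang's class, but Theorem~\ref{thm:main} applies with $K=2$. The next result treats a fixed menu size and high variability.

\begin{proposition}\label{prop:var}
For all $n\ge1$ and $\mu,\sigma>0$,
\[
\cR_n\ge\Big(n\Big(\frac73+\frac{49\sigma^2}{12\mu^2}\Big)^{1/n}-(n-1)\Big)^{-1}.
\]
For each fixed $n\ge2$ the bound is asymptotically exact:
$\cR_n\sim\frac1n\big(\frac{12\mu^2}{49\sigma^2}\big)^{1/n}$ as $\sigma/\mu\to\infty$.
\end{proposition}

The prices form a geometric sequence starting at $3\mu/7$. This starting price and the asymptotic lower bound for $n=2$ appear in Wang (2025). The proposition shows that Wang's two-price mechanism is asymptotically optimal.

\section{Quantile Ambiguity Set}\label{sec:quant}
Let $\cF=\{F\in\cP([0,1]):\P_F(v\ge\omega)\ge\xi\}$ with $0<\omega\le1$ and $0<\xi<1$. Put $A=\ln(1/\xi)$ and $B=\ln(1/\omega)$.

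\begin{proposition}\label{prop:quant}
For every $n\ge1$, $1/\cR_n=\min\{Q_0,Q_1,\dots,Q_n\}$, where
\begin{align*}
Q_0&=\min_{z\ge A}\ \Big\{e^z+H_{n-1}\big((B-z)_+\big)\Big\},\\
Q_k&=\min_{0\le z\le A}\ \Big\{\frac{H_{k-1}(A-z)+e^z-1}{1-\xi}+H_{n-k}\big((B-z)_+\big)\Big\},\qquad k=1,\dots,n .
\end{align*}
\end{proposition}

Each of these is a convex problem in one variable. For $k\ge1$, put $W=\min\{1,\omega e^z\}$. The menu behind $Q_k$ has $k$ geometric prices from $\xi W$ to $We^{-z}\le\omega$. If $W<1$, these are followed by $n-k$ geometric prices starting at $W$. For $Q_0$, the lower block is the single price $\omega$, and $W=\omega e^z$.

\section{Summary and Future Directions}
A robust seller who knows $K$ moments loses at most $(K+1)/(2n)$ by using $n>(K+1)/\cR_\infty$ prices, and no smaller constant works. With monotone information the number of constraints is irrelevant. Three questions remain. Within Wang's class we only place the best constant between $K/2$ and $(K+1)/2$. We do not know the best constant in Theorem~\ref{thm:main}(I) for $K\ge1$. Under mean-variance information we do not determine $\cR_n$ exactly for finite $\sigma/\mu$.

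\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=0pt}
\item Allouah A, Bahamou A, Besbes O (2023) Optimal pricing with a single point. \emph{Management Sci.} 69(10).
\item Bahamou A, Besbes O, Mouchtaki O (2024) Fast revenue maximization. arXiv:2407.07316.
\item Carrasco V, Farinha Luz V, Kos N, Messner M, Monteiro P, Moreira H (2018) Optimal selling mechanisms under moment conditions. \emph{J. Econom. Theory} 177.
\item Cristi A, Russo M, Zhang J (2026) Moment ambiguity and the limits of robust stochastic optimization. arXiv:2609.31090.
\item Dughmi S, Han L, Nisan N (2014) Sampling and representation complexity of revenue maximization. arXiv:1402.4535.
\item Eren S, Maglaras C (2010) Monopoly pricing with limited demand information. \emph{J. Revenue Pricing Management} 9.
\item Giannakopoulos Y, Po\c{c}as D, Tsigonias-Dimitriadis A (2023) Robust revenue maximization under minimal statistical information. \emph{ACM Trans. Econom. Comput.}; arXiv:1907.04220.
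\item Hart S, Nisan N (2019) Selling multiple correlated goods: Revenue maximization and menu-size complexity. \emph{J. Econom. Theory} 183.
\item Jin Y, Li Y (2026) Coarse price discrimination. arXiv:2611.29933.
\item Madow WG (1949) On the theory of systematic sampling, II. \emph{Ann. Math. Statist.} 20.
\item Myerson RB (1981) Optimal auction design. \emph{Math. Oper. Res.} 6.
\item Richter H (1957) Parameterfreie Absch\"atzung und Realisierung von Erwartungswerten. \emph{Bl\"atter der DGVM} 3.
\item van Eck TSG, Kleer P, van Leeuwaarden JSH (2026) Mean-variance finite-menu pricing. arXiv:2611.36348.
\item Wang S (2025) The power of simple menus in robust selling mechanisms. \emph{Management Sci.}; arXiv:2310.17392.
\item Wang S, Liu S, Zhang J (2024) Minimax regret robust screening with moment information. \emph{Manufacturing Service Oper. Management}, doi:10.1287/msom.2023.0072.
\end{list}}

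\appendix
\section{Electronic Companion: Proofs}
\subsection{Proofs in Section \ref{sec:gen}}
Throughout this subsection, $d=K+1$. We use Richter's theorem: if finitely many Borel functions are integrable under $F\in\cP(V)$, then some finitely supported distribution on $V$ gives each of them the same expectation as $F$.

\begin{lemma}\label{lem:pert}
Under \eqref{eq:F}, suppose that $t$ guarantees $r$ and that a payment function $t'$ satisfies $t'(v)\ge t(v)-\eta v$ for all $v$, where $\eta\ge0$. Then $t'$ guarantees $r-d\eta$.
\end{lemma}
\begin{proof}
Otherwise $\E_Ff<0$ for some $F\in\cF$ and $p>0$, where $f(v)=t'(v)-(r-d\eta)p\one[v\ge p]$. In particular $r-d\eta>0$. By Richter's theorem we may take $F$ finitely supported. Minimize $\E_Gf$ over distributions $G$ on that support with $\E_G\phi=\E_F\phi$. This linear program has $d$ equality constraints, so it has a solution $G\in\cF$ with at most $d$ atoms. Each atom $u$ satisfies $uG(\{u\})\le\OPT(G)$, so $\E_Gv\le d\,\OPT(G)$. Hence $\E_Gt'\ge(r-d\eta)\OPT(G)$, contradicting $\E_Gf<0$.
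\end{proof}

For prices $0=v_0<v_1<\dots<v_N$, let $w_i=1-v_{i-1}/v_i$, $\Lambda_i=w_1+\dots+w_i$ and $\Lambda=\Lambda_N$. Note that $w_1=1$.

\begin{lemma}\label{lem:width}
If an optimal mechanism on a finite set $\cV$ has support $v_1<\dots<v_N$, then $\Lambda\,\cR(\cV)\le d$.
\end{lemma}
\begin{proof}
Let $x_i>0$ be its probabilities and $\rho=\cR(\cV)$. For small $\eta>0$, the weights $x_i-\eta w_i$ are positive and sum to $1-\eta\Lambda$. Since $\sum_{l\le i}v_lw_l=v_i$, they reduce the payment at $v$ by at most $\eta v$. By Lemma~\ref{lem:pert}, after normalization they guarantee $(\rho-d\eta)/(1-\eta\Lambda)$. This is at most $\rho$, so $\Lambda\rho\le d$.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $t$ come from probabilities $x_i$ on $v_1<\dots<v_N$, and suppose $y=\Lambda/n\le1$. Then some payment function $t'\ge t$ uses at most $n$ of these prices and has $M(t')\le2/(2-y)$.
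\end{lemma}
\begin{proof}
Draw $u$ uniformly from $(0,y]$ and place marks at $u,u+y,\dots,u+(n-1)y$. Keep $v_i$ if $(\Lambda_{i-1},\Lambda_i]$ contains a mark. At most $n$ prices are kept, and $v_1$ is always kept. Let $s(i)$ be the largest kept index not exceeding $i$. Replace the mass $x_i$ at $v_i$ by the mass $x_iv_i/v_{s(i)}$ at $v_{s(i)}$. No payment decreases, so it suffices to show that $\E[v_i/v_{s(i)}]\le2/(2-y)$ for each $i$.

For $z\in[0,1)$, let $f_i(z)=v_i/v_s$, where $s$ is defined by $\Lambda_i-z\in(\Lambda_{s-1},\Lambda_s]$. Put $I_i(z)=\int_0^zf_i$. The distance from $\Lambda_i$ back to the last mark is uniform on $[0,y)$, so $\E[v_i/v_{s(i)}]=I_i(y)/y$. We prove by induction on $i$ that
\[
I_i(z)\le J(z):=\frac{2z}{2-z}\qquad(0\le z\le1).
\]
Write $w=w_i$. If $z\le w$, which covers $i=1$, then $I_i(z)=z\le J(z)$. If $z>w$, then
\[
I_i(z)=w+\frac{I_{i-1}(z-w)}{1-w}\le w+\frac{J(z-w)}{1-w}.
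\]
The induction is completed by the identity
\[
J(z)-w-\frac{J(z-w)}{1-w}
=\frac{w\,\big[(z-w)^2+w(1-z)(2-z)+w^2(1-z)\big]}{(1-w)(2-z)(2-z+w)}\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(I) Take any mechanism, with price distribution function $q$. Its payment is $t(v)=vq(v)-\int_0^vq$. Put mass $1/(n+1)$ at each price $\min\{p:q(p)\ge i/(n+1)\}$, $i=1,\dots,n$. The new distribution function $q'$ satisfies $0\le q-q'\le1/(n+1)$. Hence
\[
t(v)-t'(v)=v\,(q-q')(v)-\int_0^v(q-q')\le\frac v{n+1}.
\]
Apply Lemma~\ref{lem:pert}, and add the unused mass to one of the $n$ prices.

(II) The competitive ratio is an infimum of linear functions of the probabilities on $\cV$, so its maximum $\rho=\cR(\cV)$ is attained. Lemma~\ref{lem:width} gives $\Lambda\le d/\rho\le n$. After normalization, the mechanism from Lemma~\ref{lem:thin} guarantees
\[
\rho\Big(1-\frac{\Lambda}{2n}\Big)\ge\rho-\frac d{2n}.
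\]
By (I), $\sup_\cV\cR(\cV)=\cR_\infty$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For the support set $\cP([1,e^\ell])$, Wang (2025) shows that $1/\cR_n=1+H_n(\ell)$ and $1/\cR_\infty=1+\ell$. Thus $n(\cR_\infty-\cR_n)\to\ell^2/(2(1+\ell)^2)$. Taking $\ell$ large settles $K=0$, and also $K=1$ in Wang's class.

Now let $d\ge2$. Fix $\ell>0$, let $n$ be large, and put
\[
\delta=n^{-2},\quad a_k=2(e^\ell/\delta)^{k-1},\quad b_k=a_ke^\ell,\quad I_k=[a_k,b_k],\quad V=I_1\cup\dots\cup I_d .
\]
With $Y_k=\E_F[v\one[v\in I_k]]$, define
\[
\cF=\Big\{F\in\cP(V):\ dY_j\le1+\sum_kY_k\ \text{ for }j=1,\dots,d\Big\}.
\]
The constraints involve only the $K=d-1$ moments $Y_k-Y_1$, $k\ge2$. Let $M_0=1+\ell+1/(2d)$.

\emph{Unrestricted mechanisms.} Let $t^0(v)=(1+\max(V\cap[0,v]))/d$ for $v\ge2$, and $t^0(v)=0$ otherwise. Its mass $\int dt^0(v)/v$ is at most $M_0$. For $F\in\cF$, it earns $(1+\sum_kY_k)/d\ge Y^*:=\max_kY_k$. With $b_0=0$, a price in $(b_{j-1},b_j]$ earns at most $Y_j+\sum_{k>j}b_jY_k/a_k\le(1+d\delta)Y^*$. Therefore
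\begin{equation}\label{eq:up}
1/\cR_\infty\le M_0+O(\delta).
\end{equation}

\emph{Mechanisms with $n$ prices.} Let $t$ be a cover with at most $n$ prices. Choose $u_k\in I_k$ for each $k$. Put $\eta_k=t(u_k)/u_k$ for $k\ge2$ and $\eta_1=1-\sum_{k\ge2}\eta_k$. Let $j$ maximize $\eta_j$, so that $\eta_j>0$. Give $u_k$ the probability $P_k=(Y-\one[k=j])/u_k$, with $Y$ chosen so that these sum to one. Since $\sum_k1/u_k\le1$, we have $Y\ge1$, so this is a distribution. It lies in $\cF$ and has $\OPT\ge Y$.

The inequality $\sum_kP_kt(u_k)\ge Y$ rearranges to $P_1(t(u_1)-\eta_1u_1)\ge\eta_j$. Hence $t(u_1)\ge\eta_1u_1+\eta_j$. Define $h_k=\inf_{v\in I_k}t(v)/v$ for $k\ge2$, $h_1=1-\sum_{k\ge2}h_k$, and $h^*=\max_kh_k\ge1/d$. Letting $\eta_k\to h_k$ gives
\[
s_k(v):=t(v)-h^*\one[k=1]\ge h_kv\qquad(v\in I_k,\ k=1,\dots,d).
\]

Let $m_k$ be the number of prices in the interior of $I_k$. They cut $I_k$ into $m_k+1$ pieces on which $s_k$ is constant. If $h_k\ge0$, a piece of logarithmic length $\lambda$ contributes at least $h_k(e^\lambda-1)\ge h_k(\lambda+\lambda^2/2)$ to $\int s_k/v^2$. If $h_k<0$, it contributes at least $h_k\lambda$. The interval $[b_k,a_{k+1})$ contributes at least $h_k(1-\delta)$. Summing and using \eqref{eq:mass},
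\[
M(t)\ge1+\ell-\delta+\frac{1-\delta}2h^*+\frac{\ell^2}2\sum_k\frac{(h_k)_+}{m_k+1}.
\]
By Cauchy--Schwarz, the last sum is at least $\big(\sum_k\sqrt{(h_k)_+}\big)^2/(n+d)\ge1/(h^*(n+d))$. For large $n$ the resulting bound increases in $h^*$ on $[1/d,\infty)$. Thus
\[
1/\cR_n\ge M_0-2\delta+\frac{\ell^2d}{2(n+d)} .
\]
Together with \eqref{eq:up}, this gives $\liminf_n n(\cR_\infty-\cR_n)\ge d\ell^2/(2M_0^2)$, which tends to $d/2$ as $\ell\to\infty$. We may take $\rho=1/(2M_0)$.

\emph{Wang's class.} Let $\bar v=b_d$ and $\phi_j^0(v)=1+v(1-d\one[v\in I_j])$ for $j=1,\dots,d$. Choose step functions with $\phi^0_j\le\phi_j\le\phi^0_j+\delta$ on $V$ and $\phi_j=-C$ off $V$, where $C=2d\bar v/\delta$. The $d$ constraints $\E_F\phi_j\ge0$ define a set containing $\cF$, so the bound on $\cR_n$ still holds.

Since $\sum_j\phi_j^0=d$ on $V$, members of the new set have $\P_F(v\notin V)\le2/C$, and hence $Y^*\ge1/d$. They also satisfy $dY^*\le(1+\delta)\P_F(v\in V)+\sum_kY_k$. Therefore $\E_Ft^0\ge Y^*/(1+\delta)$ and $\OPT(F)\le(1+(d+1)\delta)Y^*$. So \eqref{eq:up} still holds, and $d$ constraints give the constant $d/2$.
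\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hard}]
We reduce from vertex cover. Take a graph on $\{1,\dots,N\}$ with at least one edge, and an integer $B\ge2$. Give vertex $i$ the interval $I_i=[B^i,2B^i)$. Give the edges $e$ disjoint intervals $J_e\subset[0,1/B)$. Require that $F$ be carried by these intervals and that
\[
F(I_i)=B^{-i}\sum_{e\ni i}F(J_e)\qquad\text{for all }i .
\]
These are $2N+1$ inequalities with step functions. Let $z=\sum_eF(J_e)$. Then $F(I_i)\le zB^{-i}$, which gives $z\ge1/2$ and $\OPT(F)\le4z$.

If there is a vertex cover of size at most $n$, post $B^i$ with probability at least $1/n$ for each of its vertices $i$. The revenue is at least $z/n$, so $\cR_n\ge1/(4n)$.

Otherwise, for any $n$ prices there is an edge $e=\{i,j\}$ with no price in $(B^{i-1},B^i]\cup(B^{j-1},B^j]$. Put masses $z$, $zB^{-i}$, $zB^{-j}$, summing to one, at a point of $J_e$, at $B^i$ and at $B^j$. This distribution is feasible, has $\OPT\ge z$, and yields revenue at most $3z/B$. So $\cR_n\le3/B$. Taking $B$ to be a large multiple of $n$ separates the two cases by any given factor.
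\end{proof}

\subsection{Proofs in Section \ref{sec:mono}}
Prices above $1$ earn nothing, so we discard them. Payment functions are then constant on $[1,\infty)$. The proof of Theorem~\ref{thm:convex}, which we cite below, uses only Lemma~\ref{lem:mono} from this subsection.

\begin{proof}[Proof of Lemma \ref{lem:mono}]
The law of $v\vee p$ lies in $\cF$ and has $\OPT\ge p$, which proves necessity. Conversely, suppose $\P_F(v\ge p)>0$. The law of $v$ given $v\ge p$ dominates $F$, so it lies in $\cF$. The condition gives $\E_F[t(v)\mid v\ge p]\ge p$, and hence $\E_Ft\ge p\,\P_F(v\ge p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Apply Theorem~\ref{thm:convex} to the convex function $\phi=\one[v=1]-e^{-L}$. Then $g(v)=(v-e^{-L})/(1-e^{-L})$, and the AM--GM inequality gives \eqref{eq:bench}.

Now let $t$ be a cover for $\cF$ with mass $M<\infty$, and put $T=t(1)\ge1$.

\emph{Removing low prices.} Write $t_s(v)=t(v)\one[v\ge s]$. Let $\theta$ be the largest $s\in[0,1]$ such that $\E_Ft_s\ge s$ for all $F\in\cF$. It exists because $\E_Ft_s$ is left-continuous in $s$. The function $t_\theta$ is a cover by Lemma~\ref{lem:mono}. Indeed, the conditions for $p\ge\theta$ are unchanged, and for $p<\theta$ we have $\E_Ft_\theta(v\vee p)\ge\theta>p$. By \eqref{eq:mass}, $M(t_\theta)\le M$.

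\emph{Bounding the remaining range.} For $\theta<s\le p\le1$, choose $F\in\cF$ with $\E_Ft_s<s$. Since $0\le t_s\le T$,
\[
p\le\E_F\,t(v\vee p)=\E_F\,[t_s(v)\vee t(p)]\le t(p)+\frac{T-t(p)}T\,s .
\]
Letting $s\downarrow\theta$ gives $(T-\theta)t(p)\ge T(p-\theta)$. This also holds on $[1,T]$, where $t=T$. As $M$ is finite, $\theta>0$. Put $\ell=\ln(T/\theta)$. If $\ell>0$, then
\begin{equation}\label{eq:range}
M\ge\int_\theta^T\frac{T(p-\theta)}{(T-\theta)p^2}\,dp+\int_T^\infty\frac T{p^2}\,dp=\frac{\ell}{1-e^{-\ell}} .
\end{equation}
If $\ell=0$, then $t_\theta$ is a one-price cover of mass $1$, and there is nothing to prove.

\emph{Rounding.} The function $T\one[v\ge\theta]$ dominates $t_\theta$, so it is a one-price cover of mass $e^\ell$. Next draw $u$ uniformly from $(0,1]$ and use the $n+1$ prices $\theta$ and $\theta e^{(j+u)\ell/n}$, $j=0,\dots,n-1$. Round each price of $t_\theta$ down to this grid, multiplying its mass by the ratio of the old price to the new one. No payment decreases. For each price in $[\theta,T]$, the expected ratio is at most $\int_0^1e^{s\ell/n}ds=H_n(\ell)/\ell$. Hence $1/\cR_{n+1}\le M\,H_n(\ell)/\ell$.

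The functions $\ell/(1-e^{-\ell})$ and $H_n(\ell)/\ell$ are increasing. Letting $M\downarrow1/\cR_\infty$ and using \eqref{eq:range} gives $\cR_1\ge e^{-L}$ and $\cR_{n+1}\ge\cR_\infty L/H_n(L)=\cR_n(\cF_L)$. The same limit gives $\cR_1=1$ if $\cR_\infty=1$, and the additive bound is trivial if $\cR_\infty=0$. In the remaining case, $x/(e^x-1)\ge1-x/2$ yields
\[
\cR_\infty-\cR_{n+1}\le\frac{\cR_\infty L}{2n}=\frac{1-e^{-L}}{2n}.
\]
For $\cF_L$ the two sides are asymptotically equal as $n\to\infty$. Taking $L$ large shows that $1/2$ is optimal.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem}]
For small $\epsilon>0$, apply Theorem~\ref{thm:convex} with
\[
\phi_1(v)=1-\frac{0.99}\epsilon\one[v<1],\qquad\phi_2(v)=1-\frac1\epsilon\min\Big\{1,\frac{9(1-v)}{5\epsilon}\Big\}.
\]
Then $v_1=1-\epsilon$ and $g(1-\epsilon a)=1-b(a)$ for $a\in[0,1]$, where $b(a)=a\,(0.99\vee\min\{1,9a/5\})$. Up to $O(\epsilon^2)$, formula \eqref{eq:path} gives
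\[
\frac1{\cR_\infty}-1=\epsilon\int_0^1(1-b),\qquad\frac1{\cR_2}-1=\epsilon\Big(1-\max_a(1-a)b(a)\Big).
\]
We have $b(a)=0.99a$ for $a\le0.55$, $b(a)=a$ for $a\ge5/9$, and $0.99a\le b(a)\le a$ throughout. So the first coefficient is at most $\frac12+\frac{0.01}2(\frac59)^2<0.5016$, and the second is $0.7525$. By \eqref{eq:bench}, $1/\cR_2(\cF_L)-1=\frac32(1/\cR_\infty-1)+O(\epsilon^2)$. The claim follows from $\frac32\cdot0.5016<0.7525$.
\end{proof}

\subsection{Proofs in Section \ref{sec:mom}}
We use the following \emph{staircase observation}. Let $\gamma$ be continuous and strictly increasing on $[\alpha,\beta]$, with $\alpha>0$ and $\gamma(\alpha)=0$. Suppose $t$ has at most $m$ prices and $t\ge\gamma$ on $[\alpha,\beta)$. Then its lowest price is at most $\alpha$, and each step is at least the value of $\gamma$ at the step's right end. Move prices below $\alpha$ up to $\alpha$ and prices above $\beta$ down to $\beta$, obtaining $\alpha=v_1\le\dots\le v_m\le v_{m+1}=\beta$. The staircase with jumps $\gamma(v_{i+1})-\gamma(v_i)$ at $v_i$ lies below $t$ and above $\gamma$. By \eqref{eq:mass}, the least mass of such a $t$ is therefore
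\[
\min\sum_{i=1}^m\frac{\gamma(v_{i+1})-\gamma(v_i)}{v_i}.
\]
For $\gamma(v)=v-\alpha$, AM--GM shows that the minimum is $H_m(\ln(\beta/\alpha))$, attained by geometric prices.

\begin{proof}[Proof of Theorem \ref{thm:convex}]
The set $\cF$ is monotone. We first show that every payment function $t\ge g$ on $[0,1]$ is a cover. Fix $F\in\cF$ and $p<1$, and let $z=\E_F[1-(v\vee p)]/(1-p)\in[0,1]$. Monotonicity and convexity give
\[
0\le\E_F\,\phi_k(v\vee p)\le\phi_k(1)-(\phi_k(1)-\phi_k(p))z
\]
for all $k$, so $z\,c(p)\le1$. Since $c$ is nonincreasing, $\E_F\,g(v\vee p)\ge1-c(p)z(1-p)\ge p$. The condition at $p=1$ holds because $g(1)=1$. Lemma~\ref{lem:mono} now applies.

Conversely, let $t$ be any cover and $T=t(1)\ge1$. The distribution with mass $1/c(p)$ at $p$ and the rest at $1$ belongs to $\cF$. Hence $t(p)\ge T-(T-p)c(p)$. Divide all prices by $T$, keeping their masses. The new payment function is $\tilde t(v)=t(Tv)/T$. If $Tv\le1$, then
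\[
\tilde t(v)\ge1-(1-v)c(Tv)\ge g(v).
\]
If $Tv>1$, then $\tilde t(v)=1\ge g(v)$. So every cover can be replaced by one above $g$ with the same mass and number of prices. The staircase observation gives the formula for finite $n$. For $n=\infty$, the least payment function above $g$ is $g_+$, whose mass is $\int_{v_1}^1dg/v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mean}]
Take $\phi(v)=v-\mu$. Inserting a point strictly between two consecutive points strictly lowers the sum in \eqref{eq:path}, so a minimizer has $v_1<\dots<v_{n+1}$. The one-sided derivatives of the sum in $v_i$ are
\[
g'(v_i\pm)\Big(\frac1{v_{i-1}}-\frac1{v_i}\Big)-\frac{g(v_{i+1})-g(v_i)}{v_i^2}.
\]
Since $g'(\mu-)=2>1=g'(\mu+)$, a minimum cannot have $v_i=\mu$. Elsewhere the derivative vanishes, which is the recursion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:var}]
Scale so that $\mu=1$.

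\emph{The guarantee.} Let $a=3/7$, $S=\frac74(\sigma^2+\frac{16}{49})$ and $T=a+S=1+\frac74\sigma^2$. For $F\in\cF$, the variable $X=v-a$ has $\E X=4/7$ and $\E X^2\le4S/7$. We claim that $t(v)=\min\{v,T\}\one[v\ge a]$ is a cover.
\begin{itemize}
\item For $p<a$, use $t(v)\ge\min\{X,S\}\ge X-X^2/(4S)$, which gives $\E t\ge3/7>p$.
\item For $a\le p\le T$, we have $t(v)\ge p\one[v\ge p]$.
\item For $p>T$, use $t(v)-v\one[v>T]\ge X-X^2/S$. For $v\le T$ the left side is at least $X$. For $v>T$ it equals $S-X\ge X(S-X)/S$. Hence $\E t\ge\E[v\one[v>T]]\ge p\,\P(v\ge p)$.
\end{itemize}
Let $v_i=a(T/a)^{(i-1)/n}$. The staircase that rises to $v_{i+1}$ at $v_i$, for $i=1,\dots,n$, dominates $t$. Its mass is $n(T/a)^{1/n}-(n-1)$, and $T/a=\frac73+\frac{49}{12}\sigma^2$.

\emph{The converse.} Fix $n\ge2$ and let $\sigma\to\infty$. By the first part, it suffices to consider covers of mass $M=O(\sigma^{2/n})$. Take such a cover $t$, with prices $v_1<\dots<v_m$, $m\le n$. Now write $a=v_1$, $T_i=t(v_i)$ and $T=T_m$.

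For $0\le a'<\min\{a,1\}$ and $1\le b\le1+\sigma^2/(1-a')$, the mean-one distribution on $\{a',b\}$ lies in $\cF$. If $a\ge1$, taking $b$ maximal and $a'\uparrow1$ sends revenue to $0$ while $\OPT\ge a'$. So $B:=1-a>0$. Comparing with the posted price $b$ and letting $a'\uparrow a$, we obtain
\[
t(b)\ge b\quad(1\le b\le\sigma^2),\qquad T\ge\sigma^2/B .
\]

Let $j$ be the last index with $v_j\le1$. Put $u_i=\min\{v_i,\sigma^2\}$ and $u_{m+1}=\sigma^2$. By \eqref{eq:mass}, $u_{i+1}/u_i\le M+1$ for $j\le i\le m$. These ratios have product $\sigma^2/v_j\ge\sigma^2$. For large $\sigma$ this forces $j=1$ and $m=n$. It also forces each ratio to have order $\sigma^{2/n}$ and keeps $a$ away from $0$. Consequently $v_n$ has order $\sigma^{2-2/n}$, and $T\le Mv_n=O(\sigma^2)$. So $B$ stays away from $0$ as well.

We have $T_i\ge v_{i+1}$ for $i<n$. The quantities $h=T_1/v_2\le Mv_1/v_2$ and $\tau=TB/\sigma^2$ are bounded and at least $1$. By \eqref{eq:mass} and AM--GM,
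\begin{equation}\label{eq:amgm}
M\ge(1-o(1))\sum_{i=1}^n\frac{T_i}{v_i}\ge(1-o(1))\,n\Big(\frac{h\tau\sigma^2}{aB}\Big)^{1/n}.
\end{equation}

Take $a'$ just below $a$ and $v'$ just below $v_2$. Let $B'=1-a'$ and $b=2\sigma^2/B'-v_2$. Put mass $B'/(2(v'-a'))$ at $v'$, mass $B'/(2(b-a'))$ at $b$, and the rest at $a'$. This distribution has mean one and $\E(v-a')^2\le\sigma^2$, so it lies in $\cF$. Its revenue must be at least $a'$. Letting $a'\uparrow a$ and $v'\uparrow v_2$, and using $v_2\to\infty$ and $v_2=o(\sigma^2)$, we get
\[
k:=\frac aB\le\frac h2+\frac\tau4+o(1)\le\frac34h\tau+o(1).
\]
Since $1/(aB)=(1+k)^2/k$,
\[
\frac{h\tau}{aB}\ge\Big(1\vee\frac{4k}3\Big)\frac{(1+k)^2}k-o(1)\ge\frac{49}{12}-o(1),
\]
where the minimum over $k$ occurs at $k=3/4$. Substituting in \eqref{eq:amgm} completes the proof.
\end{proof}

\subsection{Proofs in Section \ref{sec:quant}}
\begin{proof}[Proof of Proposition \ref{prop:quant}]
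The set $\cF$ is monotone, and its least element has mass $1-\xi$ at $0$ and $\xi$ at $\omega$. Write $W=t(\omega)$. By Lemma~\ref{lem:mono}, $t$ is a cover exactly when
\begin{equation}\label{eq:q}
t(p)\ge\frac{p-\xi W}{1-\xi}\quad(p<\omega),\qquad t(p)\ge p\quad(\omega\le p\le1).
\end{equation}
In particular $W\ge\omega$. Suppose a cover has $k\ge1$ prices in $(0,\omega]$ and at most $n-k$ above $\omega$. The upper prices have payment function $(t-W)_+$, which is at least $p-W$ on $[W,1]$. By the staircase observation, their mass is at least $H_{n-k}((\ln(1/W))_+)$.

If $\xi W\ge\omega$, put $z=\ln(W/\omega)\ge A$. The lower prices have mass at least $W/\omega=e^z$, and $\ln(1/W)=B-z$. As $H_{n-k}\ge H_{n-1}$, the total is at least $Q_0$.

If $\xi W<\omega$, raise the prices below $\xi W$ to $\xi W$, obtaining $\xi W=v_1\le\dots\le v_k\le\omega$. Put $v_{k+1}=W$. By \eqref{eq:q}, the payment function $\min\{t,W\}$ of the lower prices dominates the staircase that rises to $(v_{i+1}-\xi W)/(1-\xi)$ at $v_i$, for $i\le k$. With $z=\ln(W/v_k)\in[0,A]$, this staircase has mass
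\[
\frac1{1-\xi}\sum_{i=1}^k\Big(\frac{v_{i+1}}{v_i}-1\Big)\ge\frac{H_{k-1}(A-z)+e^z-1}{1-\xi},
\]
with equality when $v_1,\dots,v_k$ are geometric. Since $v_k\le\omega$, we have $\ln(1/W)\ge B-z$. So the total is at least $Q_k$.

Conversely, take any $k$ and $z$ with a finite objective, and use the menu described after the proposition. For $k\ge1$, give the lower prices the staircase just constructed. For $Q_0$, put mass $e^z$ at $\omega$. If $W<1$, add the geometric staircase above $p-W$ on $[W,1]$. The result has $t(\omega)\ge W\ge\omega$ and satisfies \eqref{eq:q}. It uses at most $n$ prices, and its mass equals the objective.
\end{proof}

\end{document}
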